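\documentclass[preprint,amsmath,amssymb,aps]{revtex4}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qn}{\mathbf{n}}
\newcommand{\RE}{\operatorname{Re}}
\begin{document}

\title{Coherent control of nuclear forward scattering to all scattering orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The control of nuclear forward scattering by rotations of the hyperfine magnetic field is studied without truncating the multiple-scattering series. It is shown that the coherent decay cannot vanish during any time interval in which the field is static, so that every sequence of abrupt switchings between static fields leaves a residual emission. A steering rule for the field direction is then derived which removes this emission exactly. For $^{57}$Fe with purely magnetic splitting, it applies to any storage time and to effective thicknesses up to 98. The same rule releases a photon with any prescribed real waveform and time-dependent linear polarization, up to an overall amplitude, and no other waveforms are possible. Explicit sufficient conditions on the amplitude are given. As an application, keV single-photon entangled states are generated with freely chosen emission times, weights and linear polarizations, and with no light between the pulses.
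\end{abstract}

\maketitle

\section{Introduction}

The narrow resonances of M\"ossbauer nuclei make it possible to carry ideas of quantum optics over to hard x rays. In nuclear forward scattering (NFS), a short pulse of synchrotron radiation (SR) creates an excitation shared by many nuclei, which radiates coherently along the beam \cite{Ralf,ShvydkoTheory}. This nuclear exciton lives long enough to be manipulated before it decays.

Shvyd'ko {\it et al.} stored nuclear excitation energy by abruptly rotating the hyperfine field in $^{57}$FeBO$_3$, and pointed out that a rotation onto the beam axis should switch the coherent decay off \cite{Shvydko96}. P\'alffy, Keitel and Evers developed this into a source of keV single-photon entanglement \cite{PKE09}. In the detailed analysis of P\'alffy and Evers \cite{PE10}, four switchings at 8, 46, 99 and 137~ns split one excitation into two pulses of different polarization. These times are dictated by the zeros of first-order amplitudes, and the pulse shapes cannot be chosen. Moreover, a switching time that cancels one scattering order does not cancel the others, so the sample keeps radiating during storage.

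Later work has enlarged the set of available operations. Switching the field off preserves the phase and polarization of the photon, with a calculated suppression of three orders of magnitude \cite{Liao12}. Magnetic control has been proposed for polarization gates \cite{Gunst} and for pulses of adjustable duration \cite{Wang}. Mechanical motion shapes waveforms and controls excitons \cite{Vagizov,Heeg,Khairulin}, and frequency combs formed by several absorbers act as memories \cite{Zhang,Velten,Shi}. In optics, controls for a prescribed photon shape are known for extended media in the adiabatic limit \cite{Gorshkov}. To our knowledge, none of these works makes the emission of an excited thick sample exactly zero, or exactly equal to a prescribed waveform.

In this paper we show that both can be achieved in a single sample by steering only the direction of the hyperfine field. The result holds to all scattering orders for effective thicknesses $\xi<\sqrt{12}\,\Omega\tau$, where $2\Omega$ is the splitting of the two $\Delta m=0$ lines and $\tau$ the nuclear lifetime. We also prove that no sequence of static fields can give exact suppression. The control is obtained by solving the equation of motion of the output for the field. This is the known method of tracking control, whose usual difficulty is that the field becomes singular \cite{Gross}. The new ingredients are two estimates which exclude such singularities. One bounds the spatial inhomogeneity of the exciton, and the other concerns a quantity that no field rotation can change. All results are analytical.

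\section{Magnetic switching in NFS beyond first order}

We take a uniform slab of $^{57}$Fe nuclei in the weak-excitation limit. As in Ref.~\cite{PE10}, there is one nuclear site and the SR pulse is a delta function. The hyperfine interaction is assumed to be purely magnetic. Electronic absorption, which multiplies all output amplitudes by a common factor, is omitted. The beam propagates along $\vec e_3$, the depth is $z\in[0,1]$, and the magnetic polarization of the incident pulse is $\vec e_1$.

For a hyperfine field along $\vec n$, the excited and ground states have the Hamiltonians $\hbar\omega_{e}\,\vec n\cdot\vec I_{e}$ and $\hbar\omega_{g}\,\vec n\cdot\vec I_{g}$, with $I_e=3/2$, $I_g=1/2$ and $\omega_e>0>\omega_g$. We define
\begin{equation}
\Omega=\frac{\omega_e-\omega_g}{2},\qquad \nu=\frac{\omega_e}{\Omega},\qquad b=\frac{\xi}{\tau},\qquad \beta=\frac b\Omega .
\end{equation}
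For $^{57}$Fe one has $0.72<\nu<0.73$, and for numbers we use $\tau=141$~ns and $\Omega\tau=28.3$ \cite{PKE10}. A {\it switching program} is a piecewise continuous unit vector $\vec n(t)$. Its jumps are the abrupt switchings of Refs.~\cite{Shvydko96,PE10}.

The coherence between the two nuclear states is a $4\times2$ matrix. It is convenient to write spin $3/2$ as a vector-spinor \cite{RS}. The coherence then consists of three $2\times2$ matrices $\rho_j$ with
\begin{equation}
\sum_{j=1}^3\qi_j\rho_j=0,\qquad \qi_j=-i\sigma_j ,
\label{constraint}
\end{equation}
where $\sigma_j$ are the Pauli matrices. Real combinations of $1,\qi_1,\qi_2,\qi_3$ are quaternions, with real part $\RE a=\frac12\operatorname{tr}a$. The equations below have real coefficients in this basis, so the $\rho_j$ remain quaternions at all times. We use the scalar product $\langle\rho,\rho'\rangle=\frac23\sum_j\RE(\rho_j^\dagger\rho_j')$ and call $p_j=\RE\rho_j$ the transition dipole.

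By the Wigner-Eckart theorem, an x-ray magnetic field $\vec h$ drives the coherence through the projection of $(h_j)$ onto the subspace (\ref{constraint}). Multiplied by $3/2$, this projection is
\begin{equation}
[D(\vec h)]_j=h_j+\tfrac12\sum_{k,l}\epsilon_{jkl}h_k\qi_l ,
\label{D}
\end{equation}
and it satisfies $|D(\vec h)|=|\vec h|$ and $\langle D(\vec h),\rho\rangle=\vec h\cdot\vec p$. With $\qn=\sum_kn_k\qi_k$, the hyperfine evolution $-i(\omega_e\vec n\cdot\vec I_e\,\rho-\rho\,\omega_g\vec n\cdot\vec I_g)$ becomes
\begin{equation}
[A(\vec n)\rho]_j=\omega_e\left[(\vec n\times\rho)_j+\tfrac12(\qn\rho_j-\rho_j\qn)\right]+\Omega\,\rho_j\qn .
\label{A}
\end{equation}
The square bracket generates a rigid rotation about $\vec n$. The operator $A(\vec n)$ is antisymmetric and linear in $\vec n$, and its norm is $\Omega(1+\nu)|\vec n|$.

The Maxwell-Bloch equations read $\partial_t\rho=A\rho-\rho/2\tau+D(\vec h)$ and $\partial_z\vec h=-b\Pi\vec p$, where $\Pi$ projects onto the plane transverse to the beam. Eliminating $\rho$ gives the wave equation of Refs.~\cite{ShvydkoTheory,PE10}. We eliminate $\vec h$ instead and remove the factor $e^{-t/2\tau}$ from $\rho$. After the SR pulse,
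\begin{equation}
\partial_t\rho=A(\vec n(t))\rho-bD\Big(\int_0^z\Pi\vec p\,dz'\Big),\qquad \rho(z,0)=D(\vec e_1).
\label{MB}
\end{equation}
We denote the depth average by $\bar\rho_j=P_j+\sum_kM_{jk}\qi_k$. The scattered field is then
\begin{equation}
\vec h(1,t)=-b\,e^{-t/2\tau}\,\vec Y(t),\qquad \vec Y=\Pi\vec P .
\label{out}
\end{equation}
Equations (\ref{MB}) and (\ref{out}) contain all scattering orders. The fraction of the initial excitation that is emitted forward is $b\int e^{-t/\tau}|\vec Y|^2dt$.

Let $\|\rho\|^2=\int_0^1|\rho|^2dz$. Taking the scalar product of Eq.~(\ref{MB}) with $\rho$, and separately averaging it over $z$, we obtain
\begin{equation}
\frac{d}{dt}\|\rho\|^2=-b|\vec Y|^2,\qquad
\dot{\bar\rho}=A\bar\rho-D(\vec F),\qquad
\frac{d}{dt}|\bar\rho|^2=-2\vec F\cdot\vec Y ,
\label{balance}
\end{equation}
where
\begin{equation}
\vec F=b\int_0^1(1-z)\Pi\vec p\,dz=\tfrac12b\vec Y+b\vec Z,\qquad
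\vec Z=\int_0^1(\tfrac12-z)\,\Pi(\vec p-\vec P)\,dz .
\end{equation}
Thus multiple scattering acts on the averaged state only through $\vec F$. The variance $\delta^2=\|\rho\|^2-|\bar\rho|^2$ vanishes initially and obeys $d\delta^2/dt=2b\vec Y\cdot\vec Z$. Since $|\vec Z|\le\delta/\sqrt{12}$ by the Cauchy-Schwarz inequality, it follows that
\begin{equation}
\delta\le\frac{\Theta}{\sqrt{12}},\qquad
|\vec F|\le\Phi\equiv b\left(\frac{|\vec Y|}{2}+\frac{\Theta}{12}\right),\qquad
\Theta(t)=b\int_0^t|\vec Y|\,dt' .
\label{area}
\end{equation}
This is our first estimate. It holds for any field history and involves only the light already emitted. In particular, it does not deteriorate while the sample is dark.

Consider now a field $\vec n=u(t)\vec e_1$, where for later use we allow $|u|\le1$. The solution has the form $\rho_j=[D(\vec e_1)]_j(p+s\qi_1)$ with real $p(z,t)$ and $s(z,t)$, since the square bracket in Eq.~(\ref{A}) vanishes on such states. The vectors $\vec P=Y\vec e_1$ and $\vec F=F\vec e_1$ keep the incident polarization, and with $S=\int_0^1s\,dz$,
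\begin{equation}
\dot Y=-\Omega uS-F,\qquad \dot S=\Omega uY,\qquad |\bar\rho|^2=Y^2+S^2 .
\label{scalar}
\end{equation}
All our programs start with $u=1$ and keep this field until the first zero $t_1$ of $Y$. Before that time $\Theta=\beta S$, so Eq.~(\ref{area}) gives $\ddot S\le-\Omega'^2S$ with $\Omega'^2=\Omega^2(1-\beta^2/12)$. For $\beta<\sqrt{12}$, which we assume in all constructions, the angle $\arctan(\Omega'S/\dot S)$ therefore grows at least at the rate $\Omega'$. Hence $t_1$ exists and $S_1=S(t_1)$ is positive.

To bound $S_1$ we use $1-b\int_0^{t_1}Y^2dt=S_1^2+\delta^2\le S_1^2(1+\beta^2/12)$, together with $b\int_0^{t_1}Y^2dt=\beta\int Y\,dS\le\beta\int_0^1\sqrt{1-S^2}\,dS$. In summary,
\begin{equation}
t_1\le\frac{\pi}{2\Omega\sqrt{1-\beta^2/12}},\qquad
\frac{1-\pi\beta/4}{1+\beta^2/12}\le S_1^2\le1,\qquad \Theta(t_1)=\beta S_1 .
\label{prompt}
\end{equation}

Before constructing the control, we ask whether a better choice of static fields could suppress the decay completely. Suppose that $b>0$ and that, after an arbitrary bounded field history, $\vec n$ is constant on an interval starting at $t_0$. We allow $\vec n=0$ here. Assume that $\vec Y=0$ on this interval. The generator $L$ of Eq.~(\ref{MB}) is then constant and bounded, so by analyticity $\vec Y$ would remain zero if the field were held forever.

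The states that never radiate under $L$, with complex coefficients admitted, form a closed invariant subspace. By Eq.~(\ref{balance}), $L$ is anti-Hermitian on it. If $\chi$ is the characteristic polynomial of $A$, then $\chi(L)$ is compact, because $\chi(A)=0$ and the integration over $z$ is compact. By the spectral theorem, the subspace is therefore spanned by eigenvectors of $L$. Each of them obeys
\begin{equation}
(A-i\omega)\rho(z)=bD(\vec g(z)),\qquad \vec g(z)=\int_0^z\Pi\vec p\,dz' ,
\end{equation}
with real $\omega$. The real part of the Hermitian product with $\rho(z)$ gives $\partial_z|\vec g|^2=0$, and so $\vec g=0$. Consequently $\Pi\vec p(z,t_0)$ must vanish at every depth.

This is impossible. Let $B=D\Pi D^\dagger$ be the projector onto the radiating states, and let $x_\eta(t)=\sum_k\eta^kx^{(k)}(t)$ solve
\begin{equation}
\dot x_\eta=A(\vec n(t))x_\eta-\eta Bx_\eta,\qquad x_\eta(0)=D(\vec e_1).
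\end{equation}
Here $|x^{(k)}|\le t^k/k!$, and the multiple-scattering series of Eq.~(\ref{MB}) is $\rho=\sum_k(bz)^kx^{(k)}/k!$. If $B\rho(z,t_0)=0$ for all $z$, then all $Bx^{(k)}(t_0)$ vanish, and so does $Bx_\eta(t_0)$ for every $\eta$. Choose $-\eta>2\sup_t\|A\|$, and put $X=|Bx_\eta|^2$ and $X'=|(1-B)x_\eta|^2$. As long as $X\ge X'$,
\begin{equation}
\frac{d}{dt}(X-X')\ge2|\eta|X-4\|A\|\sqrt{XX'}\ge0 .
\end{equation}
Since $X-X'=1$ initially, $X\ge1$ at all times, which is a contradiction.

{\it The coherent decay therefore cannot vanish throughout any interval in which the hyperfine field is static.} This covers both the field along the beam \cite{Shvydko96,PE10} and the zero-field storage of Ref.~\cite{Liao12}. The argument also shows that the scattering orders can never all vanish separately. They have to cancel each other, and this requires a field that keeps moving.

\section{Exact suppression and shaping of the coherent decay}

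Let us prescribe a real transverse vector $\vec Y_*(t)$ on an interval $[t_1,T]$. We call it a {\it target} if it is continuous, piecewise continuously differentiable and zero at $t_1$. Storage corresponds to $\vec Y_*=0$. The real part of the equation for $\bar\rho$ is
\begin{equation}
\dot{\vec P}=C\vec n-\vec F,\qquad C\vec n=-\Omega\,(M\vec n+\nu\vec P\times\vec n).
\label{Pdot}
\end{equation}
Following the target imposes two linear conditions on $\vec n$. If $C$ is invertible, their solutions form the line
\begin{equation}
\vec n=\vec n_0+\kappa\vec w,\qquad \vec n_0=C^{-1}(\dot{\vec Y}_*+\vec F),\qquad \vec w=C^{-1}\vec e_3 ,
\label{line}
\end{equation}
on which $\dot{\vec Y}=\dot{\vec Y}_*$ and $\dot P_3=\kappa$. If also $|\vec n_0|<1$, the line meets the unit sphere at
\begin{equation}
\kappa_\pm=\frac{-\vec n_0\cdot\vec w\pm\sqrt{(\vec n_0\cdot\vec w)^2+|\vec w|^2(1-|\vec n_0|^2)}}{|\vec w|^2},\qquad \kappa_-<0<\kappa_+ .
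\label{kappa}
\end{equation}
Both field directions produce the prescribed output, but they drive the non-radiating component $P_3$ in opposite senses. We fix $\varepsilon>0$ and adopt the following {\it steering rule}: use $\kappa_+$ until $P_3=\varepsilon$, then $\kappa_-$ until $P_3=-\varepsilon$, and so on. This is the hysteresis switching familiar from sliding-mode control \cite{Utkin}. Here it has no effect on the output, which is exact for every $\varepsilon$.

Since $|\dot P_3|\le\|A\|$, successive changes of branch are separated by at least
\begin{equation}
\Delta t=\frac{2\varepsilon}{\Omega(1+\nu)} .
\label{dwell}
\end{equation}
Between them, Eqs.~(\ref{MB}), (\ref{line}) and (\ref{kappa}) form a closed differential equation with a locally Lipschitz right-hand side and bounded $\partial_t\rho$. Its solution can be continued as long as $C^{-1}$ stays bounded and $|\vec n_0|$ stays away from one. The program $\vec n(t)$ is computed in advance, and no measurement on the sample is involved.

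It remains to exclude singularities. To this end we introduce the symmetric matrix
\begin{equation}
W_{jk}=\RE(\bar\rho_j\bar\rho_k^\dagger)=P_jP_k+(MM^T)_{jk},
\qquad W(t_1)=S_1^2\operatorname{diag}(1,\tfrac14,\tfrac14).
\end{equation}
Left and right multiplication by $\qn$ are antisymmetric operations and drop out of $\dot W$. The remaining term in Eq.~(\ref{A}) only rotates $W$. The eigenvalues of $W$ are thus unaffected by the hyperfine field, however it is steered, and change only through $\vec F$.

To evaluate this change, we rotate the indices $j$ and the units $\qi_j$ together into a frame in which $W$ is diagonal at the given instant. Put $r_j=\qi_j\bar\rho_j$. Because $\sum_jr_j=0$, the products $r_1r_2^\dagger$, $r_2r_3^\dagger$ and $r_3r_1^\dagger$ have the same imaginary part. Direct multiplication shows that its components are $-W_{23}$, $-W_{31}$ and $-W_{12}$, which vanish. Hence the $r_j$ are real multiples of a single unit quaternion $U=u_0-\sum_ku_k\qi_k$, and
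\begin{equation}
\bar\rho_j=q_j\qi_jU,\qquad W_{jj}=q_j^2,\qquad P_j=q_ju_j
\end{equation}
with real $q_j$. Let $q_1^2$ be the smallest eigenvalue. Using $\qi_1U=u_1+u_0\qi_1+u_3\qi_2-u_2\qi_3$ and Eq.~(\ref{D}), we find
\begin{equation}
\dot W_{11}=-q_1(2u_1F_1-u_2F_2-u_3F_3).
\end{equation}
Since $|q_1u_j|\le|P_j|$, the modulus of this expression is at most $2|\vec F||\vec P|$. The smallest eigenvalue $\lambda_{\min}$ is a Lipschitz function of time, and almost everywhere its derivative equals $\dot W_{11}$ in such a frame. This gives our second estimate,
\begin{equation}
\dot\lambda_{\min}\ge-2|\vec F|\,|\vec P| .
\label{eig}
\end{equation}

Under the steering rule $\vec Y=\vec Y_*$ and $|P_3|\le\varepsilon$. Equations (\ref{area}) and (\ref{eig}) then yield $|\vec F|\le\Phi$, $|\vec P|\le R$ and $\lambda_{\min}\ge\lambda$, with
\begin{align}
\Theta&=\beta S_1+b\int_{t_1}^t|\vec Y_*|\,dt', &
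\Phi&=b\left(\frac{|\vec Y_*|}{2}+\frac{\Theta}{12}\right),\nonumber\\
R&=\sqrt{|\vec Y_*|^2+\varepsilon^2}, &
\lambda&=\frac{S_1^2}{4}-2\int_{t_1}^t\Phi R\,dt' .
\label{bounds}
\end{align}
These functions depend only on the target, on $\varepsilon$ and on the sample. For a unit vector $\vec v$, put $\zeta=|\vec P\times\vec v|$. Then $|M^T\vec v|^2=\vec v^{\,T}W\vec v-(\vec P\cdot\vec v)^2\ge\lambda-|\vec P|^2+\zeta^2$. If $R\le\nu\sqrt\lambda$, we obtain
\begin{equation}
|C^T\vec v|\ge\Omega\Big(\sqrt{\lambda-|\vec P|^2+\zeta^2}-\nu\zeta\Big)\ge\Omega\big(\sqrt\lambda-\nu R\big),
\end{equation}
because the middle expression decreases with $\zeta$ on $[0,|\vec P|]$. This bounds $C^{-1}$, and with it $\vec n_0$.

We conclude that {\it the steering rule produces $\vec Y=\vec Y_*$ exactly on $[t_1,T]$ whenever}
\begin{equation}
\lambda>0,\qquad R\le\nu\sqrt\lambda,\qquad
|\dot{\vec Y}_*|+\Phi<\Omega\big(\sqrt\lambda-\nu R\big)
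\label{cond1}
\end{equation}
{\it throughout this interval}, with one-sided derivatives at the corners of $\vec Y_*$. Indeed, the last inequality then holds with a uniform margin, so the solution cannot stop before $T$.

Larger amplitudes and thicker samples can be treated for targets close to the incident polarization. Let $\vec Y_*=y(t)\vec e_1$, and suppose for a moment that the field magnitude can be reduced. By Eq.~(\ref{scalar}), the target is followed with
\begin{equation}
u(t)=-\frac{\dot y+F}{\Omega S}.
\label{u}
\end{equation}
The last of Eqs.~(\ref{balance}) gives $S^2+y^2\ge S_1^2-2\int_{t_1}^t\Phi|y|\,dt'$. This reference solution $\rho^0$ therefore exists up to $T$, with $S>0$ and $|u|<1$, provided that
\begin{equation}
(|\dot y|+\Phi)^2<\Omega^2\Big(S_1^2-y^2-2\int_{t_1}^t\Phi|y|\,dt'\Big)
\label{cond2}
\end{equation}
on $[t_1,T]$. In a tunable field such as that of Ref.~\cite{Liao12}, Eq.~(\ref{u}) is already the required control.

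A field of fixed magnitude can do the same. Along the reference solution,
\begin{equation}
C\vec v=-\Omega\left[S\operatorname{diag}(1,-\tfrac12,-\tfrac12)\,\vec v+(\nu+\tfrac12)\,y\,\vec e_1\times\vec v\,\right],
\end{equation}
so $\det C=-\Omega^3S\,[S^2/4+(\nu+\frac12)^2y^2]\neq0$ and $\vec n_0=u\vec e_1$. Consider any target with $|\dot{\vec Y}_*-\dot y\vec e_1|\le\varepsilon$. For small $\varepsilon$, the steering rule is regular in a fixed neighborhood of $\rho^0$, and there
\begin{equation}
\partial_t\rho=A(\vec n_0)\rho-bD\Big(\int_0^z\Pi\vec p\,dz'\Big)+\dot P_3\,A(\vec w)\rho .
\end{equation}
The first two terms are Lipschitz in $\rho$ and $\dot{\vec Y}_*$, and they alone generate $\rho^0$ for the target $y\vec e_1$. We integrate the last term by parts in time. Since $|P_3|\le\varepsilon$ and $A(\vec w)\rho$ has a time derivative bounded independently of $\varepsilon$, its integral is $O(\varepsilon)$. Gronwall's inequality gives $\|\rho-\rho^0\|=O(\varepsilon)$ up to time $T$, so for small $\varepsilon$ the solution never leaves the neighborhood. Thus {\it if $y$ satisfies Eq.~(\ref{cond2}), then $y\vec e_1$ and all targets with sufficiently close derivative are produced exactly by a switching program.}

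For $y=0$ we have $\Phi=\Omega\beta^2S_1/12$, and Eq.~(\ref{cond2}) reduces to $\beta<\sqrt{12}$ for any $T$. Every target comes close to $y=0$ when it is scaled down. Conversely, Eq.~(\ref{Pdot}) shows that the output of any switching program is real, continuous and piecewise continuously differentiable. This proves our main result:
\begin{quote}
{\it Let $\xi<\sqrt{12}\,\Omega\tau$ and $T>t_1$. There is a switching program for which the coherent forward scattering, summed over all orders, vanishes identically on $[t_1,T]$. A nonzero waveform can be emitted on this interval, up to a constant factor, if and only if it is a constant multiple of a target.}
\end{quote}
The factor $e^{-t/2\tau}$ in Eq.~(\ref{out}) does not change the class of targets. For $^{57}$Fe, the condition on the thickness holds for all $\xi\le98$.

As an example we take $\xi=5$, the value used in Ref.~\cite{PE10}. Then $\beta<0.177$, and Eq.~(\ref{prompt}) gives $t_1<8$~ns and $S_1^2>0.858$. For storage until $T=2\tau$ we may choose $\varepsilon=1/4$. Equation (\ref{bounds}) gives $\lambda>0.14$, $\sqrt\lambda-\nu R>0.19$ and $\Phi<0.003\,\Omega$, so that Eq.~(\ref{cond1}) holds. The sample is then exactly dark until two lifetimes after the SR pulse, with changes of branch at least 1.4~ns apart.

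In thin samples, storage needs no jump after the one at $t_1$. To see this, set $\vec n=\vec e_3$ and $\vec F=0$, which is the first-order protocol of Refs.~\cite{Shvydko96,PE10}. In the frame rotating about $\vec e_3$ at the frequency $\omega_e$, one has $\bar\rho_j=S_1q_j\qi_je^{\varphi\qi_3}$ with $q=(1,-\frac12,-\frac12)$ and $\varphi=\Omega(t-t_1)$. Then $\Pi C\vec e_3=0$, and the transverse $2\times2$ block of $C$ has the determinant
\begin{equation}
-\Omega^2S_1^2\left[\tfrac12\cos^2\varphi+\tfrac14(1-\nu)(2+\nu)\sin^2\varphi\right]\neq0 .
\end{equation}
By the implicit function theorem, $\Pi C\vec n=\vec F$ has a smooth unit-vector solution near $\vec e_3$ for nearby states and small $\vec F$. During storage $|\vec F|\le\Omega\beta^2/12$. For fixed $\Omega T$ and sufficiently small $\beta$, Gronwall's inequality therefore shows that this solution persists up to $T$, with $\vec n-\vec e_3=O(\beta^2)$. The residual emission of the first-order protocol is thus removed by a small continuous tilt of the field.

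\section{KeV single-photon entanglement}

We now consider the single-excitation sector, as in Refs.~\cite{PKE09,PE10}, conditioned on forward emission between $t_1$ and $T$. The mode function of the photon is proportional to $e^{-t/2\tau}\vec Y(t)$. Let $f_1,\dots,f_N$ be normalized real envelopes, continuous and piecewise smooth, in disjoint time bins. Let $\vec a_k$ be arbitrary linear polarizations and $c_k$ real weights with $\sum_kc_k^2=1$. A target proportional to $e^{t/2\tau}\sum_kc_kf_k(t)\vec a_k$ generates exactly
\begin{equation}
|\Psi\rangle=\sum_{k=1}^Nc_k\,|0\rangle_1\cdots|1\rangle_k\cdots|0\rangle_N .
\label{W}
\end{equation}
The two-mode state of Ref.~\cite{PE10} is the case $N=2$ with orthogonal polarizations, while equal weights give the $N$-mode $W$ state.

For an explicit example at $\xi=5$, let $\phi(t)$ be a trapezoid of unit height on $[0,30\,\mathrm{ns}]$, with rise and fall times of 10~ns. Then $\int\phi\,dt=20$~ns and $\int\phi^2dt=\frac{50}{3}$~ns. We prescribe
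\begin{equation}
\vec Y_*=Y_0\left[e^{-(t_b-t_a)/2\tau}\phi(t-t_a)\,\vec a_1+\phi(t-t_b)\,\vec a_2\right],
\end{equation}
with any $t_a\ge8$~ns and $t_a+30\,\mathrm{ns}\le t_b\le170$~ns. The exponential compensates the natural decay, so the two emitted pulses have identical envelopes and weights.

Take $Y_0=0.2$, $\varepsilon=0.05$ and $T=200$~ns. Then $\Theta<0.461$ and $R<0.207$. With $R\le|\vec Y_*|+\varepsilon$ we find
\begin{align}
2\int_{t_1}^T\Phi R\,dt&\le b\int_{t_1}^T|\vec Y_*|^2dt+\frac{\Theta(T)^2}{12}+\varepsilon b\int_{t_1}^T|\vec Y_*|\,dt+\frac{\varepsilon bT\,\Theta(T)}{6}\nonumber\\
&<0.0473+0.0178+0.0142+0.0273 .
\end{align}
Hence $\sqrt\lambda>0.328$, $\nu\sqrt\lambda>0.236$ and $\sqrt\lambda-\nu R>0.176$, whereas $|\dot{\vec Y}_*|+\Phi<0.125\,\Omega$. Equation (\ref{cond1}) is satisfied for all the stated times and all polarizations. In particular, one can emit a $\pi$ pulse at 46~ns and a $\sigma$ pulse at 137~ns, as in Ref.~\cite{PE10}, but now with pure polarizations, exactly equal weights and no light in between. The modes are maximally entangled. After their delay and polarization are compensated, they overlap perfectly in an interferometer such as the one proposed there.

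For $\vec a_1=\vec a_2=\vec e_1$, the amplitude can be raised to $Y_0=0.5$. In this case $\Theta<0.887$ and $2\int\Phi|y|\,dt<0.362$. The right-hand side of Eq.~(\ref{cond2}) then exceeds $(0.49\,\Omega)^2$, and the left-hand side is below $(0.31\,\Omega)^2$.

By the convexity of the exponential, the two pulses carry at least the fraction
\begin{equation}
2bY_0^2\,e^{-(t_b+15\,\mathrm{ns})/\tau}\int\phi^2dt
\end{equation}
of the initial excitation. For $t_b=45$~ns this is 3\% with arbitrary polarizations and 19\% with the incident one. These figures come from sufficient conditions and are not optimized. We do not claim that they exceed the yield of the four-switching sequence.

Finally, we comment on the experimental requirements. By Eq.~(\ref{balance}) the evolution never increases the norm. Variation of constants then shows that, at any thickness, an imperfect program $\vec n'$ changes the output by at most
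\begin{equation}
|\vec Y'(t)-\vec Y(t)|\le\Omega(1+\nu)\int_0^t|\vec n'-\vec n|\,dt' .
\end{equation}
The programs are nevertheless demanding. In the first two-pulse example, Eq.~(\ref{dwell}) guarantees only 0.28~ns between changes of branch, and the field has to leave the sample plane. This goes beyond the in-plane rotations within a few nanoseconds demonstrated in $^{57}$FeBO$_3$ \cite{Shvydko94}. The quadrupole interaction and the second magnetic sublattice of that crystal are also outside the present model.

\section{Conclusions}

The residual emission of magnetic switching schemes cannot be removed by any choice of static fields, but it is cancelled exactly by a steered field of constant magnitude. The construction rests on two facts. The inhomogeneity of the exciton is bounded by the emitted pulse area, and the eigenvalues of the matrix $W$ are unchanged by field rotations. For $\xi<\sqrt{12}\,\Omega\tau$ this gives exact suppression for any storage time, and a complete characterization of the waveforms that can be released after the first quantum beat minimum. The fixed two-pulse sequence is thereby extended to exact single-photon entangled states with any number of time bins, real weights and arbitrary linear polarizations. The optimal yield and the inclusion of quadrupole splitting remain open.

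\end{document}
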